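\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\oo}[1]{\overline{\overline{#1}}}

\title{The rank of diluted random graphs by least squares and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave, Lelarge and Salez found the asymptotic rank of the adjacency matrices of graphs converging locally to a Galton--Watson tree, under a condition on its degree generating function. We give a short and elementary proof of their theorem. The dimension of the kernel is at most a sum of local least-squares quantities, and at least the size of any set of vertices minus the number of its neighbors. In the first part we solve the least-squares problem on trees. In the second we apply the lower bound to a level set of the solution, and the two bounds meet. The proof uses no spectral theory, no leaf removal and no integrality. It needs neither the condition on the generating function nor a second moment.
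\end{abstract}

\noindent\emph{AMS subject classifications.} 05C80, 60B20, 05C50.\\
\emph{Key words.} Random graphs, adjacency matrix, rank, local weak convergence, Hall's condition.

\section{Introduction}

This paper concerns the rank, over the reals, of the adjacency matrix of a large sparse graph. The best known example is the Erd\H{o}s--R\'enyi graph $G_n$, in which each pair among $n$ vertices is joined independently with probability $c/n$, for a fixed $c>0$. Write $A_n$ for its adjacency matrix.

\begin{theorem}[\cite{BLS}]\label{th:ER}
Let $q$ be the least root in $[0,1]$ of $q=\exp(-ce^{-cq})$. With probability one,
\[
\frac{\rank(A_n)}{n}\longrightarrow 2-q-e^{-cq}-cqe^{-cq}.
\]
\end{theorem}

The constant comes from the work of Karp and Sipser \cite{KS} on maximum matchings. Bauer and Golinelli \cite{BG} noticed that the leaf removal algorithm of \cite{KS} bounds the rank from above, and conjectured that this bound is sharp for every $c$. Bordenave, Lelarge and Salez \cite{BLS} proved the conjecture in the following wider setting.

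Let $F_*$ be a law on $\{0,1,\dots\}$ with mean $d\in(0,\infty)$ and generating function $\varphi_*$. The law $F(k-1)=kF_*(k)/d$ has generating function $\varphi=\varphi_*'/d$. In the Galton--Watson tree (GWT) with degree distribution $F_*$, the number of children has law $F_*$ at the root $o$ and law $F$ at every other vertex, independently. For $x\in[0,1]$ put
\[
\ol x=\varphi(1-x),\qquad M(x)=d\,x\ol x+\varphi_*(1-x)+\varphi_*(1-\ol x)-1 .
\]
The first result is about the tree itself. Here $Af(u)=\sum_{v\sim u}f(v)$, and $e_o$ is the indicator of the root.

\begin{theorem}\label{th:tree}
Let $T=(V,E)$ be a GWT with degree distribution $F_*$, and let $\Pi$ be the orthogonal projection of $\ell^2(V)$ onto $\{f\in\ell^2(V):Af=0\}$. Then $\EE\|\Pi e_o\|^2=\max_{[0,1]}M$.
\end{theorem}

The subspace in question is the kernel of the adjoint of the adjacency operator. So whenever the spectral measure $\mu_T$ at the root is defined, that is, when this operator is essentially self-adjoint, $\|\Pi e_o\|^2=\mu_T(\{0\})$. Thus Theorem~\ref{th:tree} contains Theorem~2 of \cite{BLS}.

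The main result of \cite{BLS}, their Theorem~13, says that $\rank(A_n)/n\to1-\max M$ for graphs converging locally to $T$, provided that $F_*$ has a second moment and that the first local extremum of $M$ is its global maximum. We prove it without either proviso as Theorem~\ref{th:main}.

The original proof establishes self-adjointness on the tree, characterizes the resolvent by a recursion, lets the spectral parameter tend to $0$, and classifies the solutions of the resulting distributional equation. Strong resolvent convergence then bounds the nullity from above, and an analysis of leaf removal bounds it from below. M\'esz\'aros \cite{M25} follows the same route for rectangular matrices. It is known that leaf removal, and with it the condition on $M$, can be replaced by the convergence of the atoms of the spectral measure \cite{ATV,Bor}. That theorem rests on L\"uck's integrality argument \cite{Luck}, and the spectral analysis is still required. For particular ensembles, longer arguments give more: the exact rank \cite{GKSS}, or the rank over any field \cite{CEGHR,HMZ}.

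Our contribution is the proof, which rests on the two inequalities
\[
|S|-|\Gamma(S)|\ \le\ \dim\ker A\ \le\ \sum_{v}X_r(G,v).
\]
Here $S$ is any set of vertices, $\Gamma(S)$ is the set of their neighbors, and $X_r(G,v)$ is the value of a least-squares problem in the ball of radius $2r$ around $v$. On a tree, $X_r$ is computed by the Cauchy--Schwarz inequality. The point is that the upper bound supplies its own certificate of optimality: \emph{the set $S=\{v:X_r(G,v)\ge\theta\}$ makes the lower bound match it}, for small $\theta$ and large $r$. This replaces both leaf removal and L\"uck's argument.

Several ingredients come from earlier work, although we prove everything that the main theorem needs. The recursion (\ref{eq:rec}) is from \cite{BLS}. So is the comparison with a Bernoulli law in Proposition~\ref{pr:GW}, and Lemma~\ref{le:id} is a version of their Lemma~10 written as an identity. Local approximations of the projection onto the kernel appear in M\'esz\'aros \cite{M20}. The lower bound is the easy half of Hall's theorem. Our choice of $S$ is suggested by a formula of Salez \cite{Sal}, who showed with resolvents that on a unimodular tree the expected atom at $0$ is the density of the support of the kernel minus that of its boundary. Lemma~\ref{le:two} is close to a lemma of his.

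Section~\ref{sec:trees} introduces $X_r$, computes it on trees and proves Theorem~\ref{th:tree}. Section~\ref{sec:conv} proves the convergence of the rank, and Section~\ref{sec:concl} contains closing remarks. Theorem~\ref{th:ER} is deduced in the Appendix.

\section{Locally finite graphs and their kernels}\label{sec:trees}

All graphs are simple and locally finite, and all functions are real. We use the conventions $1/0=\infty$ and $1/\infty=0$. For a set $S$ of vertices, $\Gamma(S)$ is the set of vertices having at least one neighbor in $S$.

\subsection{Local kernels}

For a graph $G=(V,E)$, a vertex $o$ and an integer $r\ge0$, let
\begin{align*}
K_r(G,o)&=\{f\in\ell^2(V): Af(u)=0\text{ whenever }\operatorname{dist}(o,u)<2r\},\\
X_r(G,o)&=\max\{f(o)^2: f\in K_r(G,o),\ \|f\|\le1\}.
\end{align*}
Thus $X_r(G,o)$ is the squared norm of the projection of $e_o$ onto the closed subspace $K_r(G,o)$. The constraints only involve the ball of radius $2r$ around $o$, so $X_r(G,o)$ depends only on that ball. Moreover $1=X_0\ge X_1\ge\cdots\ge0$, and we set
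\[
X(G,o)=\lim_{r\to\infty}X_r(G,o).
\]
We omit the root from the notation when it is clear.

\subsection{The recursion on trees}

In a tree $T$ with root $o$, let $D(v)$ be the set of children of $v$. Let $T_v$ be the subtree formed by $v$ and its descendants, rooted at $v$.

\begin{proposition}\label{pr:rec}
For every rooted tree $T$ and every $r\ge0$,
\begin{equation}\label{eq:rec}
\frac1{X_{r+1}(T)}=1+\sum_{u\in D(o)}\Bigl(\sum_{w\in D(u)}X_r(T_w)\Bigr)^{-1}.
\end{equation}
Letting $r\to\infty$, the same relation holds with $X$ on both sides.
\end{proposition}

\begin{proof}
The left side is the minimum of $\|f\|^2$ over $f\in K_{r+1}(T)$ with $f(o)=1$, an empty minimum being $\infty$. Setting $f$ to zero on the odd generations preserves the constraints and does not increase the norm, so we consider only functions that vanish there. For these, the constraints say that $\sum_{w\in D(u)}f(w)=-1$ for each child $u$ of $o$, and that $f|_{T_w}\in K_r(T_w)$ for each grandchild $w$.

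Write $x_w=X_r(T_w)$. Given the value $f(w)=a_w$, the least possible contribution of $T_w$ to $\|f\|^2$ is $a_w^2/x_w$, read as $0$ if $a_w=0$. By the Cauchy--Schwarz inequality, the minimum of $\sum_{w\in D(u)}a_w^2/x_w$ subject to $\sum_{w\in D(u)}a_w=-1$ is $1/\sum_{w\in D(u)}x_w$. Now sum over $u$ and add $f(o)^2=1$.
\end{proof}

Let $S(T)=\{v:X(T,v)>0\}$.

\begin{lemma}\label{le:two}
If $o\in\Gamma(S(T))$, then $X(T_u)>0$ for at least two children $u$ of $o$.
\end{lemma}

\begin{proof}
Let $u\in D(o)\cap S(T)$. Apply Proposition~\ref{pr:rec} to $T_u$, and to $T$ rerooted at $u$, where $o$ becomes one more child of $u$. This gives
\[
\frac1{X(T,u)}=\frac1{X(T_u)}+\Bigl(\sum_{u'\in D(o)\setminus\{u\}}X(T_{u'})\Bigr)^{-1}.
\]
The left side is finite, hence so are both terms on the right.
\end{proof}

\subsection{Galton--Watson trees}

We now read (\ref{eq:rec}) as a map on laws. Let $\nu$ be a law on $[0,1]$. Take independent variables $N_*\sim F_*$, $N\sim F$, $\xi,\xi_1,\xi_2,\ldots\sim\nu$ and $\sigma_0,\sigma_1,\dots$, where each $\sigma_i$ has the law of $\xi_1+\dots+\xi_N$. Define $\Theta\nu$ and $\Theta_*\nu$ as the laws of
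\[
Y=\Bigl(1+\sum_{i=1}^{N}\sigma_i^{-1}\Bigr)^{-1}
\qquad\text{and}\qquad
Y_*=\Bigl(1+\sum_{i=1}^{N_*}\sigma_i^{-1}\Bigr)^{-1}.
\]
Both maps preserve the stochastic order $\preceq$. Let $\mathcal E$ be the event that at least two of $\xi_1,\dots,\xi_{N_*}$ are positive, and let $p=\PP(\xi>0)$. Since $\PP(\sigma_0=0)=\ol p$, we have
\[
\PP(Y>0)=\oo p,\qquad \PP(Y_*>0)=\varphi_*(1-\ol p),\qquad \PP(\mathcal E)=1-\varphi_*(1-p)-d\,p\ol p .
\]
This gives $M$ a probabilistic meaning:
\begin{equation}\label{eq:M}
M(p)=\PP(Y_*>0)-\PP(\mathcal E).
\end{equation}

\begin{lemma}\label{le:id}
With the nondecreasing function $g(x)=\EE\bigl[\frac{x}{x+\sigma_0};\,\sigma_0>0\bigr]$ on $[0,1]$,
\[
\EE Y_*=M(p)+d\,\bigl(\EE g(\xi)-\EE g(Y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z_0,Z_1,\dots$ be i.i.d.\ in $[0,\infty]$ and independent of $N_*$ and $N$. Since $kF_*(k)=dF(k-1)$, every measurable $\psi\ge0$ satisfies
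\[
\EE\sum_{i=1}^{N_*}\psi\Bigl(Z_i,\sum_{j\le N_*,\,j\ne i}Z_j\Bigr)=d\,\EE\,\psi\Bigl(Z_0,\sum_{j=1}^NZ_j\Bigr).
\]
First take the $Z_i$ with law $\nu$, and $\psi(z,s)=z/(z+s)$ if $s>0$, zero otherwise. The sum on the left is the indicator that at least two of $Z_1,\dots,Z_{N_*}$ are positive, so
\[
\PP(\mathcal E)=d\,\EE g(\xi).
\]
Next take $Z_i=1/\sigma_i$, and $\psi(z,s)=z/(1+z+s)$ if $z,s<\infty$, zero otherwise. The sum on the left is $1-Y_*$ if $Y_*>0$, and zero otherwise. The variable on the right is $Y/(Y+\sigma_0)$ if $\sigma_0>0$, and zero otherwise. Hence
\[
\PP(Y_*>0)-\EE Y_*=d\,\EE g(Y).
\]
Subtract the two identities and use (\ref{eq:M}).
\end{proof}

We also need the fact that $M$ attains its maximum at a zero of $h(x)=\oo x-x$. If $F_*(0)+F_*(1)=1$, then $M$ is constant and $h(1)=0$. Otherwise $\varphi_*''>0$ on $(0,1)$, and differentiation gives
\begin{equation}\label{eq:der}
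M'(x)=\varphi_*''(1-x)\,h(x),\qquad 0<x<1.
\end{equation}
Both $M$ and $h$ are continuous on $[0,1]$, and $h(0)\ge0\ge h(1)$. So if $h(x)\ne0$, a small move in the direction of the sign of $h(x)$ stays in $[0,1]$ and increases $M$.

\begin{proposition}\label{pr:GW}
If $T$ is a GWT with degree distribution $F_*$, then
\[
\EE X(T)=\max M\le\PP\bigl(o\in S(T)\bigr)-\PP\bigl(o\in\Gamma(S(T))\bigr).
\]
\end{proposition}

\begin{proof}
The subtrees rooted in any given generation below $o$ are independent copies of the tree $T'$ in which all vertices have offspring law $F$. Let $\nu$ be the law of $X(T')$, and $p=\nu((0,1])$. By Proposition~\ref{pr:rec}, $\Theta\nu=\nu$ and $X(T)\sim\Theta_*\nu$. So Lemma~\ref{le:id} gives $\EE X(T)=M(p)$, while Lemma~\ref{le:two} and (\ref{eq:M}) give
\[
\PP\bigl(o\in S(T)\bigr)-\PP\bigl(o\in\Gamma(S(T))\bigr)\ge\PP(Y_*>0)-\PP(\mathcal E)=M(p).
\]

It remains to check that $\EE X(T)\ge\max M$. Pick a maximizer $x$ with $\oo x=x$. Let $\nu_0$ be the Bernoulli law with mean $x$, and $\nu_r=\Theta^r\nu_0$. Every $\nu_r$ gives mass $x$ to $(0,1]$, and $\nu_0$ is the largest law on $[0,1]$ that does so. Thus $\nu_1\preceq\nu_0$, and $\nu_{r+1}\preceq\nu_r$ by induction. Lemma~\ref{le:id} applied to $\nu_r$ now shows that $\Theta_*\nu_r$ has mean at least $M(x)$. But $X_{r+1}(T)$ has law $\Theta_*\Theta^r\delta_1\succeq\Theta_*\nu_r$. Hence $\EE X_{r+1}(T)\ge M(x)$, and we let $r\to\infty$.
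\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
The subspaces $K_r(T)$ decrease to $\{f\in\ell^2(V):Af=0\}$, so the projections onto them converge strongly to $\Pi$. Therefore $\|\Pi e_o\|^2=X(T)$, and Proposition~\ref{pr:GW} applies.
\end{proof}

\section{Convergence of the rank}\label{sec:conv}

\subsection{Local convergence}

We use local weak convergence in the sense of \cite{BS,AS}. Let $G_n$ be a random graph on $n$ vertices, and let $o_1,o_2$ be independent uniform vertices. As in \cite{BLS}, $U(G_n)$ denotes the component of $o_1$ rooted at $o_1$, and $U_2(G_n)$ denotes the pair of components rooted at $o_1$ and $o_2$.

Call a function $\phi$ of a rooted graph \emph{local} if it is bounded and depends only on a ball of fixed radius around the root. Such a function is continuous for the local topology. Write
\[
\langle\phi\rangle_n=\frac1n\sum_v\phi(G_n,v).
\]
If $U(G_n)$ converges weakly to $T$, then $\EE\langle\phi\rangle_n\to\EE\phi(T)$. If $U_2(G_n)$ converges weakly to two independent copies of $T$, then also
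\[
\EE\langle\phi\rangle_n^2=\EE[\phi(G_n,o_1)\phi(G_n,o_2)]\longrightarrow(\EE\phi(T))^2,
\]
so that $\langle\phi\rangle_n\to\EE\phi(T)$ in probability.

\subsection{Two bounds on the kernel of a finite graph}

\begin{lemma}\label{le:bounds}
For every finite graph $G=(V,E)$, every $S\subseteq V$ and every $r\ge0$,
\[
|S|-|\Gamma(S)|\le\dim\ker A\le\sum_{v\in V}X_r(G,v).
\]
\end{lemma}

\begin{proof}
The matrix $A$ maps functions supported on $S$ to functions supported on $\Gamma(S)$, which gives the lower bound. If $\Pi$ is the orthogonal projection onto $\ker A$, then $\dim\ker A=\operatorname{tr}\Pi=\sum_v\|\Pi e_v\|^2$. Since $\ker A\subseteq K_r(G,v)$, we have $\|\Pi e_v\|^2\le X_r(G,v)$.
\end{proof}

\subsection{Main result}

Let $x_0$ be the least solution of $\oo x=x$. This is the point called the first local extremum of $M$ in \cite{BLS}; by (\ref{eq:der}), $M$ is nondecreasing on $[0,x_0]$.

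\begin{theorem}\label{th:main}
Let $T$ be a GWT whose degree distribution has a finite positive mean, and let $A_n$ be the adjacency matrix of $G_n$.
\begin{enumerate}
\item[(i)] If $U_2(G_n)$ converges weakly to two independent copies of $T$, then
\[
\frac{\rank(A_n)}n\longrightarrow1-\max_{x\in[0,1]}M(x)\qquad\text{in probability.}
\]
If we assume only that $U(G_n)$ converges weakly to $T$, the expectations converge to this limit.
\item[(ii)] If $\varphi_*''$ is log-concave on $(0,1)$, then $\max M=M(x_0)$.
\end{enumerate}
\end{theorem}

Part (ii) plays no role in part (i). We include it because it belongs to the statement in \cite{BLS}, and because it identifies the constant in Theorem~\ref{th:ER}.

\begin{proof}[Proof of (i)]
For $\theta>0$ and any graph $G$, put
\[
S_{r,\theta}=\{v:X_r(G,v)\ge\theta\},\qquad
\Delta_{r,\theta}(G,v)=\ind\{v\in S_{r,\theta}\}-\ind\{v\in\Gamma(S_{r,\theta})\}.
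\]
The functions $X_r$ and $\Delta_{r,\theta}$ are local, with radii $2r$ and $2r+1$. Lemma~\ref{le:bounds} says that
\begin{equation}\label{eq:sandwich}
\langle\Delta_{r,\theta}\rangle_n\le\frac{\dim\ker A_n}n\le\langle X_r\rangle_n .
\end{equation}
On $T$, the set $S_{r,\theta}$ decreases to $\{v:X(T,v)\ge\theta\}$ as $r\to\infty$, and the latter set increases to $S(T)$ as $\theta\downarrow0$. The root has finitely many neighbors, so bounded convergence and Proposition~\ref{pr:GW} give
\begin{align*}
\lim_{\theta\downarrow0}\lim_{r\to\infty}\EE\Delta_{r,\theta}(T)&=\PP\bigl(o\in S(T)\bigr)-\PP\bigl(o\in\Gamma(S(T))\bigr)\ge\max M,\\
\lim_{r\to\infty}\EE X_r(T)&=\max M.
\end{align*}
Given $\varepsilon>0$, we can therefore fix $\theta$ and $r$ such that $\EE\Delta_{r,\theta}(T)>\max M-\varepsilon$ and $\EE X_r(T)<\max M+\varepsilon$. As $n\to\infty$, the outer terms of (\ref{eq:sandwich}) converge to these two numbers, in probability under the first assumption and in expectation under the second. Since $\rank(A_n)=n-\dim\ker A_n$, this proves (i).
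\end{proof}

\begin{proof}[Proof of (ii)]
We may assume that $M$ is not constant, so that (\ref{eq:der}) applies. On $(0,1)$,
\[
\log(1+h'(x))=\log\varphi'(1-x)+\log\varphi'(1-\ol x).
\]
This function is concave, because $\log\varphi'$ is concave and nondecreasing and $x\mapsto1-\ol x$ is concave.

The map $x\mapsto\ol x$ is a decreasing involution of the zero set of $h$, and it preserves the value of $M$ there. So all zeros of $h$ lie in $[x_0,\ol{x_0}]$, and $M(\ol{x_0})=M(x_0)$. If $\max M>M(x_0)$, there is thus a maximizer $x$ strictly between $x_0$ and $\ol{x_0}$. By (\ref{eq:der}), there are points $x_0<a<x<b<\ol{x_0}$ with $h(a)>0>h(b)$. Since $h(x_0)=h(\ol{x_0})=0$, the derivative $h'$ takes a positive, a negative and a positive value, in that order. This contradicts the concavity of $\log(1+h')$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The proof gives the kernel a combinatorial explanation. Under the first assumption of Theorem~\ref{th:main}(i), in probability,
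\[
\frac1n\Bigl(\dim\ker A_n-\max_S\bigl(|S|-|\Gamma(S)|\bigr)\Bigr)\longrightarrow0,
\]
and a set $S$ within $\varepsilon n$ of the maximum is found by a local rule. This holds even when $M(x_0)<\max M$, which is the case in which leaf removal falls short.

The lower bound in Lemma~\ref{le:bounds} is valid over any field. The upper bound relies on orthogonal projections, so the argument does not determine the rank in positive characteristic. Nor does it address the nonzero part of the spectrum.

\appendix
\section*{Appendix: Proof of Theorem~\ref{th:ER}}

For Erd\H{o}s--R\'enyi graphs, $U_2(G_n)$ converges weakly to two independent GWTs with Poisson$(c)$ degree distribution; see \cite[Chapter~2]{Hof}. Here $\varphi_*(x)=e^{c(x-1)}$, so $\varphi_*''$ is log-concave, $\ol x=e^{-cx}$ and $x_0=q$. By Theorem~\ref{th:main}, $\EE\rank(A_n)/n$ tends to
\[
1-M(q)=2-q-e^{-cq}-cqe^{-cq}.
\]
Sort the edge indicators into $n$ independent groups according to their larger endpoint. Changing one group alters $A_n$ in one row and one column, and hence alters its rank by at most $2$. The bounded differences inequality \cite{McD} gives
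\[
\PP\bigl(|\rank(A_n)-\EE\rank(A_n)|\ge\varepsilon n\bigr)\le2e^{-\varepsilon^2n/2},
\]
and almost sure convergence follows from the Borel--Cantelli lemma.\qed

\end{document}
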